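\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Reach}{Reach}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rays}{rays}

\title{Reachability of positive switched systems and two-tape automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A positive switched system $x(t+1)=A_{\sigma(t)}x(t)+B_{\sigma(t)}u(t)$ is given by finitely many pairs of nonnegative matrices, its modes. It is \emph{reachable} if a suitable switching sequence and nonnegative inputs steer the origin to any prescribed nonnegative vector. Criteria for this property are known for special classes of systems, and the general case has remained open. We prove that reachability is undecidable. In fact it is $\Pi^1_1$-complete, so no condition expressible in first-order arithmetic characterizes it. This holds for single-input systems of dimension three with a fixed number of modes, and for multi-input systems of a fixed dimension with two modes. We also construct a system that reaches every computable nonnegative vector and is not reachable. The proofs use a correspondence between nonnegative $3\times3$ matrices and stateless automata on two infinite tapes.
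\end{abstract}

\section{Introduction}

A discrete-time \emph{positive switched system} of dimension $n$ is a finite family $\mathcal S$ of pairs $(A_i,B_i)$, called \emph{modes}, where $A_i$ and $B_i$ are nonnegative matrices of sizes $n\times n$ and $n\times k$. Its trajectories are given by
\[
x(0)=0,\qquad x(t+1)=A_{\sigma(t)}\,x(t)+B_{\sigma(t)}\,u(t),
\]
where at every step the controller chooses a mode $\sigma(t)$ and an input $u(t)\in\R_+^k$. The system is \emph{single-input} if $k=1$. We write $\Reach(\mathcal S)$ for the set of vectors that occur in some trajectory. This set is closed under multiplication by nonnegative scalars. The system is \emph{reachable} if $\Reach(\mathcal S)=\R_+^n$.

For example, take $\alpha>0$ and the two modes
\[
A_1=\begin{pmatrix}\alpha&\alpha\\1&1\end{pmatrix},\quad B_1=\begin{pmatrix}1\\0\end{pmatrix},\qquad
A_2=\begin{pmatrix}1&1\\1&1\end{pmatrix},\quad B_2=\begin{pmatrix}0\\1\end{pmatrix}.
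\]
A step in the first mode ends in the cone $x_1\ge\alpha x_2$, and a step in the second ends in the cone $x_2\ge x_1$. Two steps suffice to fill either cone. So the system is reachable exactly when $\alpha\le1$.

Positive switched systems describe quantities that cannot become negative, such as concentrations, populations or queue lengths, under a choice of operating regimes~\cite{BCV}. With one mode, reachability is well understood: the pair $(A,B)$ is reachable if and only if the columns of $B,AB,\dots,A^{n-1}B$ include a positive multiple of each standard basis vector $e_1,\dots,e_n$~\cite{CS,CLS}. In particular, it depends only on the zero patterns of the matrices. The example shows that this fails with two modes.

The switched case was taken up by Santesso and Valcher~\cite{SV06}, who gave sufficient conditions and refuted several natural conjectures. They also characterized \emph{monomial reachability}, the necessary condition that $e_1,\dots,e_n\in\Reach(\mathcal S)$, and gave an algorithm for it~\cite{SV08}. Fornasini and Valcher~\cite{FV} found necessary and sufficient conditions for reachability of single-input systems whose matrices $A_i$ all coincide. To our knowledge, no criterion or decision procedure has been found for the general case; the survey~\cite{V09} discusses the difficulties. Undecidability is known for some related questions, such as controllability under state-dependent switching~\cite{BT99} and reaching a given target with inputs from a constrained set~\cite{FOPSW}. In our problem the switching is free and \emph{every} real nonnegative vector is a target. A reduction therefore has to account for all vectors, including those that encode nothing.

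\subsection{Two-tape automata}

Let $\Sigma$ be a finite linearly ordered alphabet. A \emph{tape} is an infinite word $\xi\in\Sigma^\omega$, and tapes are ordered lexicographically. An \emph{interval} is a set $\{\xi\mid\alpha\le\xi\le\alpha'\}$, where $\alpha\le\alpha'$ are ultimately periodic tapes. A \emph{box} is a product of two intervals.

A (stateless) \emph{two-tape automaton} is a triple $\mathcal A=\langle\Sigma,\mathcal P,\mathcal F\rangle$. Here $\mathcal P$ is a finite set of \emph{rules}, which are pairs of nonempty words, and $\mathcal F$ is a finite set of boxes. A rule $(v,w)$ \emph{applies} to the pairs of the form $(v\xi,w\eta)$ and yields the \emph{move}
\[
(v\xi,w\eta)\longrightarrow(\xi,\eta).
\]
We picture a head on the first letter of each tape, so that a move advances both heads. A pair of tapes is \emph{final} if it lies in a box of $\mathcal F$ or no rule applies to it. It is \emph{trapped} if no sequence of zero or more moves takes it to a final pair. Thus a trapped pair has at least one move, and all its moves lead to trapped pairs.

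Encoding pairs of words by $3\times3$ matrices goes back to Paterson~\cite{Pat}. Closest to our use of it are the results of Dube~\cite{Dube} and of Jolivet and Kari~\cite{JK}, who read tapes as coordinates of points to prove undecidability for self-affine sets. Finkel~\cite{Fin} showed that two-tape B\"uchi automata give rise to highly undecidable problems. Our automata have no states, no initial configuration and no acceptance condition at infinity. We recover finite control from the positions of the heads, a device known from stateless multihead automata~\cite{IKO}.

\subsection{Our contributions}

In all decision problems below the matrices have rational entries. A set of integers is in $\Pi^1_1$ if it is defined by an arithmetical formula preceded by one universal quantifier over functions $\N\to\N$. Completeness refers to computable many-one reductions. A $\Pi^1_1$-complete set is not arithmetical, so neither it nor its complement is computably enumerable~\cite[Chapter 16]{Rog}.

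Our first result connects the two models. Every two-tape automaton can be turned into a single-input system of dimension three whose unreachable rays correspond exactly to the trapped pairs.

The second result determines the complexity of reachability. The problem is $\Pi^1_1$-complete in each of the following cases:
\begin{enumerate}
\item dimension three, a single input and a fixed number of modes;
\item two modes, a fixed dimension and a fixed number of inputs.
\end{enumerate}
This gives a negative answer to the question of a general criterion. It excludes algorithms, and also all conditions obtained from a decidable test by quantifying, in any order, over finite switching sequences, rational vectors or other finite objects. As a by-product we obtain a system that is not reachable, although it reaches every nonnegative vector with rational, algebraic or merely computable entries.

Section~\ref{sec:three} treats dimension three. It begins with the translation of automata into systems, and Subsection~\ref{sec:sim} shows that trapped pairs can encode infinite computations. Section~\ref{sec:two} reduces the number of modes to two.

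\section{Systems of dimension three}\label{sec:three}

We first represent tapes by real numbers. Let $\Sigma=\{1,\dots,q\}$ and $Q=4q+1$. For a letter $a$ put $g_a(x)=(x+2a-1)/Q$. For a word $w=a_1\cdots a_j$ put
\[
g_w=g_{a_1}\circ\dots\circ g_{a_j},\qquad I_w=g_w([0,1]).
\]
The closed intervals $I_1,\dots,I_q$ are pairwise disjoint and lie in $(0,\frac12)$ in increasing order. Hence the intervals $I_w$ for words of one length are disjoint and ordered lexicographically. The \emph{code} of a tape $\xi=a_1a_2\cdots$ is
\[
\pi(\xi)=\sum_{i\ge1}(2a_i-1)Q^{-i}\in(0,\tfrac12).
\]
The map $\pi$ is strictly increasing and takes rational values on ultimately periodic tapes. Moreover,
\begin{equation}\label{eq:code}
\pi(w\xi)=g_w(\pi(\xi)),\qquad\text{and}\qquad \pi(\xi)\in I_w\iff w\text{ is a prefix of }\xi .
\end{equation}
The code of a pair $(\xi,\eta)$ is the point $(\pi(\xi),\pi(\eta))$. For $x\in[0,1]$ let $\depth(x)=\sup\{|w|\mid x\in I_w\}$. The depth is infinite exactly when $x$ is the code of a tape, and
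\begin{equation}\label{eq:depth}
\depth(g_w(x))=|w|+\depth(x).
\end{equation}

\begin{theorem}\label{th:translate}
Given a two-tape automaton $\mathcal A=\langle\Sigma,\mathcal P,\mathcal F\rangle$, one can compute a rational single-input system $\mathcal S$ of dimension three such that
\[
\R_+^3\setminus\Reach(\mathcal S)=
\bigl\{\lambda\,\bigl(\pi(\xi),\,\pi(\eta),\,1-\pi(\xi)-\pi(\eta)\bigr)^T \bigm| \lambda>0,\ (\xi,\eta)\text{ is trapped}\bigr\}.
\]
The matrices $A_i$ of $\mathcal S$ have no zero columns. The number of modes is at most $2|\mathcal F|+c$, where $c$ depends only on $\Sigma$ and $\mathcal P$.
\end{theorem}

\begin{proof}
We work in the triangle $\Delta=\{(x,y)\mid x,y\ge0,\ x+y\le1\}$. We will describe a set $O\subseteq\Delta$ that misses precisely the codes of trapped pairs, and then a system that generates $O$.

For a rule $(v,w)$ let $\varphi_{v,w}(x,y)=(g_v(x),g_w(y))$. Since $v$ and $w$ are nonempty, this affine map sends $[0,1]^2$ into $(0,\frac12)^2$. In particular, it sends $\Delta$ into itself. Put
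\[
D=\bigcup_{(v,w)\in\mathcal P}\varphi_{v,w}\bigl((0,\tfrac12)^2\bigr).
\]
By \eqref{eq:code}, the code of a pair lies in $D$ if and only if some rule applies to the pair. To a box whose intervals have endpoints $\alpha,\alpha'$ and $\beta,\beta'$ we assign the rectangle $[\pi(\alpha),\pi(\alpha')]\times[\pi(\beta),\pi(\beta')]\subseteq\Delta$. As $\pi$ is strictly increasing, a pair lies in the box if and only if its code lies in the rectangle. Let $H$ be the union of $\Delta\setminus D$ and the rectangles of all boxes of $\mathcal F$. Then a pair is final if and only if its code belongs to $H$.

Let $O$ be the smallest subset of $\Delta$ that contains $H$ and is closed under all the maps $\varphi_{v,w}$. We claim that $\Delta\setminus O$ is the set of codes of trapped pairs.

Suppose that $(x,y)\in\Delta$ is not the code of a pair. Then $\min(\depth(x),\depth(y))$ is finite, and we show by induction on this number that $(x,y)\in O$. If $(x,y)\notin D$, the point lies in $H$. Otherwise $(x,y)=\varphi_{v,w}(x',y')$ for some rule and some $(x',y')\in(0,\frac12)^2\subseteq\Delta$. By \eqref{eq:depth} the minimum depth of $(x',y')$ is smaller. So $(x',y')\in O$, and hence $(x,y)\in O$.

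Now consider the code of a pair $(\xi,\eta)$, and suppose that it equals $\varphi_{v,w}(x',y')$ with $(x',y')\in\Delta$. By \eqref{eq:code} we have $\xi=v\xi'$ and $\eta=w\eta'$. Since $\varphi_{v,w}$ is injective, $(x',y')$ is the code of $(\xi',\eta')$. Conversely, every move gives such a preimage. Thus the preimages in $\Delta$ of a code are exactly the codes of the pairs obtained by one move. It follows that the code of $(\xi,\eta)$ lies in $O$ if and only if some sequence of moves leads to a final pair. This proves the claim.

We turn to the system. For $p=(x,y)\in\Delta$ let $\hat p=(x,y,1-x-y)^T$, and for $X\subseteq\Delta$ let $\rays(X)=\{\lambda\hat p\mid\lambda\ge0,\ p\in X\}$. Note that $\rays(\Delta)=\R_+^3$. The set $D$ is a finite union of open rational rectangles, so $\Delta\setminus D$ is a finite union of closed convex rational polygons, possibly degenerate. We can therefore compute a representation of $H$ as a finite union of rational triangles, again possibly degenerate, using two triangles for each box. The system $\mathcal S$ has the following modes, where matrices are listed by columns.
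\begin{enumerate}[(a)]
\item For every rule $(v,w)$, the mode with $B=0$ and $A=(\hat p_1\ \hat p_2\ \hat p_3)$, where $p_1,p_2,p_3$ are the images of $(1,0),(0,1),(0,0)$ under $\varphi_{v,w}$. As $\varphi_{v,w}$ is affine, $A\hat p=\widehat{\varphi_{v,w}(p)}$ for all $p\in\Delta$.
\item For every triangle in the representation of $H$, with vertices $p_1,p_2,p_3$, the mode with $A=(\hat p_1\ \hat p_2\ \hat p_2)$ and $B=\hat p_3$.
\item The mode with $A=(e_2\ e_2\ e_2)$ and $B=e_1$.
\end{enumerate}
The statements about zero columns and the number of modes are clear. It remains to prove that $\Reach(\mathcal S)=\rays(O)$.

A mode of type (a) maps $\rays(O)$ into itself. A step in a mode of type (b) always ends in $\rays(H)$. So does a step in mode (c): it ends in the face $x_3=0$, which corresponds to the side $x+y=1$ of $\Delta$, and this side is disjoint from $D$. Hence $\Reach(\mathcal S)\subseteq\rays(O)$.

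Conversely, two steps in mode (c) with inputs $\lambda_2$ and $\lambda_1$ lead from $0$ to $\lambda_1e_1+\lambda_2e_2$. A further step of type (b) with input $\lambda_3$ leads to $\lambda_1\hat p_1+\lambda_2\hat p_2+\lambda_3\hat p_3$. Thus all of $\rays(H)$ is reached, and the modes of type (a) then give all of $\rays(O)$.
\end{proof}

The vectors missed by these systems are strictly positive and form a set of measure zero. In particular, the systems are all monomially reachable.

\subsection{Infinite computations on two tapes}\label{sec:sim}

In this subsection we show that it is $\Pi^1_1$-hard to decide whether an automaton has no trapped pair. Let $W_0,W_1,\dots$ be a standard enumeration of the computably enumerable subsets of $\N^2$. A \emph{chain} of $W_\nu$ is an infinite sequence $a_0,a_1,\dots$ with $(a_i,a_{i+1})\in W_\nu$ for all $i$. We rely on three classical facts. The first two are Kleene's theorems on computable trees~\cite[Chapter 16]{Rog}, applied to the relation between a node and its children. The third is the universality of register machines~\cite{Min}.

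\begin{theorem}\label{th:classical}
\leavevmode
\begin{enumerate}
\item The set of all $\nu$ such that $W_\nu$ has no chain is $\Pi^1_1$-complete.
\item Some $W_\nu$ has a chain but no computable chain.
\item There is a register machine $U$ which, started on line $0$ with $\nu,a,b$ in its first three registers and $0$ in the others, reaches its halting line if and only if $(a,b)\in W_\nu$. Every other line of $U$ either increments a register and jumps, or branches on whether a register is zero and decrements it if it is not.
\end{enumerate}
\end{theorem}

An \emph{affine program} of dimension $r$ consists of a finite set $T$ of \emph{instructions} and, for each $\tau\in T$, a finite set $\mathcal E_\tau$ of affine forms in $2r$ variables with integer coefficients. A \emph{$\nu$-run} is an infinite sequence $(\tau_0,z^0),(\tau_1,z^1),\dots$ in $T\times\N^r$ such that for all $t$
\[
z^t_1=\nu\qquad\text{and}\qquad E(z^t,z^{t+1})=0\quad\text{for every }E\in\mathcal E_{\tau_t}.
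\]
Apart from its first coordinate, the vector $z^0$ is unrestricted. The next lemma combines two standard devices: describing register machines by linear constraints~\cite{BGM}, and forcing recurrence by a guessed countdown~\cite{Har}.

\begin{lemma}\label{lem:program}
There is an affine program which, for every $\nu$, has a $\nu$-run if and only if $W_\nu$ has a chain. If it has a computable $\nu$-run, then $W_\nu$ has a computable chain.
\end{lemma}

\begin{proof}
We write $z=(z_1,a,b,f,p,c_1,\dots,c_k)$, where $p$ is a line of $U$ and $c_1,\dots,c_k$ are its registers. Primes refer to the next vector.

Every increment line gives one instruction, and every branching line gives two. An instruction that leads from line $i$ to line $j$ and concerns the register $c_l$ has the equations $p=i$, $p'=j$ and $f'=f-1$. It also has $c_l'=c_l+1$, or $c_l'=c_l-1$, or $c_l'=c_l=0$, according to its type, and it requires all the remaining coordinates to stay unchanged. As coordinates are nonnegative, a decrement is possible only if $c_l>0$.

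One more instruction, the \emph{restart}, requires that $p$ is the halting line and that
\[
z_1'=z_1,\quad a'=b,\quad p'=0,\quad (c_1',\dots,c_k')=(z_1',a',b',0,\dots,0).
\]
The values $b'$ and $f'$ may be chosen freely.

A chain $a_0,a_1,\dots$ gives a $\nu$-run: we simulate $U$ on $(\nu,a_i,a_{i+1})$ for $i=0,1,\dots$ in turn, each time setting $f$ to the running time. Conversely, a $\nu$-run contains infinitely many restarts, because every other instruction decreases $f$. Let $a_i,b_i$ be the values of $a,b$ after the $i$th restart. Up to the next restart, the run follows $U$ from its initial configuration on $(\nu,a_i,b_i)$ to the halting line. So $(a_i,b_i)\in W_\nu$ and $a_{i+1}=b_i$. The resulting chain is computable from the run.
\end{proof}

We now verify runs with a two-tape automaton. Each equation is tested by a race between the heads. The first head spends an amount of time on each letter that depends on the equation, and the second head serves as a clock. A final pair occurs unless the race ends in a tie. After a tie the heads are aligned again, so another test can start.

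\begin{lemma}\label{lem:race}
Fix an affine program. Given $\nu$, one can compute a two-tape automaton $\mathcal A_\nu$ that has a trapped pair if and only if the program has a $\nu$-run. A trapped pair with a computable first tape yields a computable $\nu$-run. The alphabet and the rules of $\mathcal A_\nu$ do not depend on $\nu$, and the number of boxes is bounded independently of $\nu$.
\end{lemma}

\begin{proof}
We describe the tapes, the rules and the boxes, and then prove the two implications.

\medskip\noindent\emph{Records.}
Let $\Gamma=T\cup\{d_1,\dots,d_r,\#\}$. The \emph{record} of $(\tau,z)\in T\times\N^r$ is the word $\tau d_1^{z_1}\cdots d_r^{z_r}\#$. Call an infinite word over $\Gamma$ \emph{admissible} if each of its factors of length two has one of the forms
\[
\tau d_i,\qquad\tau\#,\qquad d_id_j\ (i\le j),\qquad d_i\#,\qquad\#\tau\qquad(\tau\in T).
\]
An admissible word with finitely many letters $\#$ ends in $d_i^\omega$ for some $i$. An admissible word that has infinitely many letters $\#$ and starts with an instruction is a concatenation of records.

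\medskip\noindent\emph{Tracks.}
Let $\mathcal E$ consist of the zero form $0$ and all forms of the program. Fix an integer $M$ larger than the absolute value of each of their coefficients, constant terms included. A \emph{track} is an element of $\mathcal E\times\{1,2\}$. Each track $\kappa$ assigns a \emph{delay} $\delta_\kappa(c)$ to every $c\in\Gamma$. For $E(z,z')=\gamma+\sum_i\alpha_iz_i+\sum_i\beta_iz_i'$ we put
\[
\delta_{(E,1)}(d_i)=M+\alpha_i,\qquad\delta_{(E,1)}(\#)=M+\gamma,\qquad\delta_{(E,2)}(d_i)=M+\beta_i,
\]
and all the other delays equal $M$. Thus $1\le\delta_\kappa(c)<2M$.

\medskip\noindent\emph{Tapes.}
A \emph{slot} is either the \emph{home slot} $\circ$ or a pair $(\kappa,j)$, where $\kappa$ is a track and $1\le j\le2M$. List the slots as $s_0=\circ,s_1,\dots,s_{L-1}$, with $(\kappa,j)$ always before $(\kappa,j+1)$. The alphabet is $\Sigma=\Gamma\times\{s_0,\dots,s_{L-1}\}$, ordered arbitrarily. Let $h$ be the morphism that replaces each $c\in\Gamma$ by its \emph{cell}
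\[
h(c)=(c,s_0)(c,s_1)\cdots(c,s_{L-1}).
\]
A tape is \emph{legal} if it is a suffix of the image under $h$ of an admissible word. Equivalently, each of its factors of length two is $(c,s_i)(c,s_{i+1})$, or is $(c,s_{L-1})(c',s_0)$ with $cc'$ in the list above. We call all other words of length two \emph{bad}.

\medskip\noindent\emph{Rules.}
To every letter $a=(c,(\kappa,j))$ we assign a destination. If $j<\delta_\kappa(c)$, it is the slot $(\kappa,j+1)$ of the same cell. Otherwise it is the following slot of the next cell:
\[
\begin{cases}
(\kappa,1)&\text{if }c\ne\#,\\
((E,2),1)&\text{if }c=\#\text{ and }\kappa=(E,1),\\
\circ&\text{if }c=\#\text{ and }\kappa=(E,2).
\end{cases}
\]
If $a$ has slot $s_i$ and its destination is $s_{i'}$, let $\ell(a)=i'-i$ when the cell stays the same, and $\ell(a)=L+i'-i$ otherwise. On a legal tape, advancing by $\ell(a)$ letters takes the head to the destination. We call this a \emph{jump}. The rules are of two kinds.
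\begin{enumerate}[(R1)]
\item For all letters $a,a'$ whose slots differ from $\circ$, all pairs $(v,w)$ such that $v$ starts with $a$, $w$ starts with $a'$, $|v|=\ell(a)$ and $|w|=\ell(a')$.
\item For all $\tau,\tau'\in T$, the pairs $(v,w)$ in which $v$ is the prefix of $h(\tau)$ before the slot $(\kappa,1)$ and $w$ is the prefix of $h(\tau')$ before the slot $(\kappa',1)$. The tracks are chosen in one of two ways:
\begin{itemize}
\item $\kappa=\kappa'=(0,2)$, which starts the \emph{short race};
\item $\kappa=(E,1)$ with $E\in\mathcal E_\tau$, and $\kappa'=(0,1)$, which starts the \emph{race for $E$}.
\end{itemize}
\end{enumerate}
Every move advances each head by at least one and fewer than $2L$ letters. Say that a head is \emph{at home} if the slot of its letter is $\circ$. If neither head is at home, exactly one rule applies, and both heads jump. If exactly one head is at home, no rule applies, and the pair is final.

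\medskip\noindent\emph{Boxes.}
We choose $\mathcal F$ so that its union consists of the following pairs.
\begin{enumerate}[(F1)]
\item One of the tapes has a bad factor within its first $2L$ letters.
\item One of the tapes is a suffix of $h(d_i^\omega)$ for some $i$.
\item For some $\tau\in T$, the first tape starts with $(\tau,\circ)$, and it either does not start with $h(\tau d_1^{\nu})$ or starts with $h(\tau d_1^{\nu+1})$.
\end{enumerate}
The set $w\Sigma^\omega$ is an interval for every word $w$, and so is any set consisting of a single periodic tape. Hence (F1) and (F2) are finite unions of boxes, which do not depend on $\nu$. If $w$ is a prefix of $w'$, then $w\Sigma^\omega\setminus w'\Sigma^\omega$ is a union of at most two intervals. Indeed, the extensions of $w$ of length $|w'|$ that precede $w'$ are lexicographically consecutive, and so are those that follow $w'$. Therefore (F3) needs at most $3|T|$ boxes. This completes the definition of $\mathcal A_\nu$.

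\medskip\noindent\emph{Duration of a race.}
A head that enters a cell $h(c)$ at the slot $(\kappa,1)$ enters the next cell after exactly $\delta_\kappa(c)$ jumps. A jump ends at home only when the head leaves a cell $h(\#)$ on a track of the form $(E,2)$. Let $\rho,\tilde\rho$ be consecutive records on a legal tape, with vectors $z,\tilde z$, and place a head at the slot $(\kappa,1)$ of the first cell of $\rho$. Adding the delays gives two facts.
\begin{enumerate}[(D1)]
\item If $\kappa=(0,2)$, the head first comes home after $M|\rho|$ jumps, at the first letter after $h(\rho)$.
\item If $\kappa=(E,1)$, the head first comes home after $M|\rho\tilde\rho|+E(z,\tilde z)$ jumps, at the first letter after $h(\rho\tilde\rho)$.
\end{enumerate}

\medskip\noindent\emph{From a run to a trapped pair.}
Let $\rho_t$ be the record of the $t$th term $(\tau_t,z^t)$ of a $\nu$-run, and put $\xi_t=h(\rho_t\rho_{t+1}\cdots)$. The moves from $(\xi_t,\xi_t)$ start either the short race or the race for some $E\in\mathcal E_{\tau_t}$. By (D1), the short race leads through forced moves to $(\xi_{t+1},\xi_{t+1})$. By (D2) and the equality $E(z^t,z^{t+1})=0$, the race for $E$ leads through forced moves to $(\xi_{t+2},\xi_{t+2})$. In both cases neither head is at home in between.

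Consequently, some rule applies to every pair obtainable from $(\xi_0,\xi_0)$. The tapes of such a pair are legal and contain infinitely many cells $h(\#)$, so (F1) and (F2) fail. The first head is at home only when its tape is some $\xi_t$, and then (F3) fails because $z^t_1=\nu$. Thus $(\xi_0,\xi_0)$ is trapped.

\medskip\noindent\emph{From a trapped pair to a run.}
A trapped pair admits an infinite sequence of moves, and both heads advance at every move. Suppose that one of its tapes has a bad factor. As long as this factor is not within the first $2L$ letters, it starts at position $2L$ or later, so it survives the next move and comes closer to the head. We would thus arrive at (F1). Hence both tapes are legal. Neither tape ends in $h(d_i^\omega)$, since otherwise we would arrive at (F2). So both contain infinitely many cells $h(\#)$.

A jumping head comes home at the latest when it leaves a cell $h(\#)$ for the second time. After finitely many moves we therefore obtain a trapped pair with a head at home. Some rule applies to it, and this rule must be of kind (R2). So both tapes start with the cell of an instruction, and the pair is $(\xi_0,\eta_0)$, where
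\[
\xi_t=h(\rho_t\rho_{t+1}\cdots),\qquad\eta_t=h(\rho'_t\rho'_{t+1}\cdots)
\]
for some records $\rho_t,\rho_t'$. Let $\rho_t$ be the record of $(\tau_t,z^t)$.

In a race that starts from a trapped pair, the heads come home simultaneously, for otherwise a final pair occurs. Apply this to the short race. If $(\xi_t,\eta_t)$ is trapped, then (D1) shows that $|\rho_t|=|\rho_t'|$ and that $(\xi_{t+1},\eta_{t+1})$ is trapped. By induction both statements hold for every $t$. Now start from $(\xi_t,\eta_t)$ the race for a form $E\in\mathcal E_{\tau_t}$. By (D2),
\[
M|\rho_t\rho_{t+1}|+E(z^t,z^{t+1})=M|\rho'_t\rho'_{t+1}|,
\]
whence $E(z^t,z^{t+1})=0$. Finally, $z^t_1=\nu$ because $(\xi_t,\eta_t)$ does not satisfy (F3). So the sequence $(\tau_t,z^t)$ is a $\nu$-run. It is read from a suffix of the original first tape, and is therefore computable if that tape is.
\end{proof}

\begin{theorem}\label{th:main}
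Reachability of rational positive switched systems belongs to $\Pi^1_1$. There is a constant $m$ such that it is $\Pi^1_1$-complete for single-input systems of dimension three with $m$ modes, even if the matrices $A_i$ have no zero columns.
\end{theorem}

\begin{proof}
The vectors reached along a fixed switching sequence $i_1,\dots,i_t$ form the convex cone generated by the columns of the matrices $A_{i_t}\cdots A_{i_{j+1}}B_{i_j}$, $1\le j\le t$. A description of this cone by finitely many rational linear inequalities can be computed. Let a function $g\colon\N\to\N$ represent the vector $x_g\in[0,1]^n$ whose $i$th coordinate has the binary digits $g(nj+i)\bmod2$, $j\ge0$. Every vector of the cube is represented, and membership of $x_g$ in a given rational polyhedral cone is arithmetical in $g$. By homogeneity, a system is reachable if and only if for every $g$ there is a switching sequence whose cone contains $x_g$. This is a $\Pi^1_1$ condition.

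For hardness, take the program of Lemma~\ref{lem:program} and the automata $\mathcal A_\nu$ of Lemma~\ref{lem:race}. Let $\mathcal S_\nu$ be the system that Theorem~\ref{th:translate} assigns to $\mathcal A_\nu$. It is computable from $\nu$, and
\[
\mathcal S_\nu\text{ is reachable}\iff\mathcal A_\nu\text{ has no trapped pair}\iff W_\nu\text{ has no chain}.
\]
The number of modes of $\mathcal S_\nu$ is bounded by a constant $m$, and by repeating a mode we make it equal to $m$. Part 1 of Theorem~\ref{th:classical} finishes the proof.
\end{proof}

\begin{corollary}
There is a rational single-input system of dimension three that is not reachable, although it reaches every nonnegative vector with computable entries.
\end{corollary}

\begin{proof}
Take $\nu$ as in part 2 of Theorem~\ref{th:classical}. Then $\mathcal S_\nu$ is not reachable. Suppose that it misses a computable vector $x$. By Theorem~\ref{th:translate}, the computable number $x_1/(x_1+x_2+x_3)$ equals $\pi(\xi)$ for a trapped pair $(\xi,\eta)$. The intervals $I_w$ for words of a given length are closed, rational and pairwise disjoint. A sufficiently good approximation of $\pi(\xi)$ therefore tells which of them contains it. So $\xi$ is computable. Lemmas~\ref{lem:race} and~\ref{lem:program} now give a computable chain of $W_\nu$, a contradiction.
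\end{proof}

\section{Systems with two modes}\label{sec:two}

A standard way to replace a family of matrices by two is to arrange them in a block-diagonal matrix and add a cyclic shift of the blocks~\cite{BT97}. For reachability this is not enough, because the larger orthant contains new targets with several nonzero blocks. We will make all of them reachable in a way that cannot help with the original targets. The absence of zero columns is what keeps the two kinds apart.

\begin{theorem}\label{th:two}
Let $\mathcal S$ be a rational system of dimension $n$ with $m$ modes, whose matrices $A_i$ have no zero columns. One can compute a rational system $\mathcal S'$ of dimension $n(4m+1)$ with two modes, such that $\mathcal S'$ is reachable if and only if $\mathcal S$ is.
\end{theorem}

\begin{proof}
Number the modes of $\mathcal S$ from $0$ to $m-1$, and let $N=4m+1$. A state of $\mathcal S'$ consists of $N$ blocks of size $n$, indexed modulo $N$. Put $A_{2m}=A_{3m}=2I$. Call the remaining indices in $\{m,\dots,4m\}$ \emph{idle}, and put $A_i=I$ for them. The two modes are as follows.
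\begin{itemize}
\item \emph{Work.} The state matrix is $\operatorname{diag}(A_0,\dots,A_{N-1})$. The input matrix consists of the columns of $B_i$, placed in block $i$, for all $i<m$.
\item \emph{Rotation.} The state matrix moves each block $i$ to position $i+1$. The input matrix has the columns $e_p+e_{p'}$ for all coordinates $p,p'$ in different blocks.
\end{itemize}
We pad the input matrices with zero columns to give them the same width. A nonnegative vector is \emph{pure} if it has at most one nonzero block, and \emph{mixed} otherwise. The \emph{content} of a pure vector is the sum of its blocks. It suffices to prove two claims:
\begin{enumerate}
\item a pure vector lies in $\Reach(\mathcal S')$ if and only if its content lies in $\Reach(\mathcal S)$;
\item every mixed vector lies in $\Reach(\mathcal S')$.
\end{enumerate}

We start with the first claim. To imitate a step of $\mathcal S$ in mode $i$, we rotate the content to block $i$ without input, and then work with input in this block only. Final rotations put the result in any block we like.

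For the converse, note that both state matrices send distinct nonzero blocks to distinct nonzero blocks, since no $A_i$ has a zero column. A mixed state therefore stays mixed, and a trajectory that ends in a pure state is pure throughout. Along such a trajectory, the input of a rotation contributes nothing, so rotations preserve the content. A work step replaces the content $y$ by $y$, by $2y$, or by $A_iy+B_iu$ with $i<m$ and $u\ge0$. By induction the content stays in $\Reach(\mathcal S)$.

For the second claim, let the \emph{mass} $|x|$ of a nonnegative vector be the sum of its entries. Call $x$ \emph{balanced} if no block has mass greater than $|x|/2$. The input of a rotation can add any balanced vector $x\ne0$. To see this, lay out half-open arcs of lengths $x_p$, block after block, on a circle of circumference $|x|$. Antipodal points belong to different blocks. Let $u_{pp'}=u_{p'p}$ be the measure of the set of points of the arc $p$ whose antipodes lie in the arc $p'$. Then $x=\sum_{p<p'}u_{pp'}(e_p+e_{p'})$, as required. In particular, balanced vectors are reached in one step.

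Now let $x$ be mixed and not balanced. Some block $y$ of $x$, at position $i$, has mass greater than the total mass $\mu$ of the other blocks. Let $z$ be a nonzero block at a position $j\ne i$. Choose an integer $l\ge1$ so large that
\[
\varepsilon=\frac{|y|-\mu}{2^l-1}\le|z|.
\]
Let $x'$ have $2^l\varepsilon\,y/|y|$ in block $i$, $\varepsilon\,z/|z|$ in block $j$, and zeros elsewhere. Since $\varepsilon\le|z|\le\mu$, we have $2^l\varepsilon=|y|-\mu+\varepsilon\le|y|$, and so $x-x'\ge0$. Block $i$ of $x-x'$ has mass $\mu-\varepsilon$, and so do its other blocks together. Hence $x-x'$ is balanced.

Let $\theta\in\{1,\dots,4m\}$ be the residue of $j-i$. There is $s\in\{2m,3m\}$ such that $s+\theta$ is idle. Indeed, $s=2m$ works unless $\theta=m$ or $2m<\theta\le3m$. In these two cases $3m+\theta$ is congruent to $4m$ or to one of $m,\dots,2m-1$, respectively.

We reach $x$ in three stages. One rotation creates the balanced vector with $\varepsilon\,y/|y|$ in block $s$ and $\varepsilon\,z/|z|$ in block $s+\theta$. Next, $l$ work steps without input multiply the first of these blocks by $2^l$ and keep the second. Finally, between $1$ and $N$ rotations move block $s$ to position $i$. Without input they would produce $x'$, so we let the last of them add $x-x'$.
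\end{proof}

\begin{corollary}
Reachability is $\Pi^1_1$-complete for rational systems with two modes, for a suitable fixed dimension and a suitable fixed number of inputs.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:two} to the systems of Theorem~\ref{th:main}. The dimension is $3(4m+1)$, and the number of inputs depends only on $m$.
\end{proof}

The construction of Section~\ref{sec:three} needs two independent coordinates in the triangle. It also allows arbitrarily long records, so it gives no uniform bound on the time needed to reach a vector. The construction of this section uses many inputs. This leaves three questions.

\begin{problem}\label{prob}
Is reachability decidable in dimension two? Is it decidable for single-input systems with two modes? Can one decide whether there is a bound $t$ such that every nonnegative vector is reached within $t$ steps?
\end{problem}

\section{Conclusion}

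We have shown that reachability of discrete-time positive switched systems is $\Pi^1_1$-complete, already in dimension three with a single input. The difficulty lies in the requirement that every real vector be reached: one vector can hold two infinite tapes, and it can escape all switching sequences only if these tapes describe an infinite computation. Effective criteria for reachability must therefore be confined to special classes of systems, such as the class in~\cite{FV}, or to other properties, such as monomial reachability. We made no attempt to minimize the constant $m$. Determining its least value and answering Problem~\ref{prob} would locate the boundary of decidability more precisely.

\end{document}
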